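\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent\emph{#1:} }{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathbf{E}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\algbox}[1]{\begin{center}\framebox{\begin{minipage}{15cm}#1\end{minipage}}\end{center}}

\title{Beating the factor $\frac12\log_2 m$ for Stackelberg\\ network pricing in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A leader sets tolls on $m$ arcs of a network and is paid by a follower who takes a shortest path. Roch, Savard and Marcotte approximated the optimal revenue within $\frac12\log_2m+1$ and asked whether this factor can be improved. We show that its leading constant can be lowered in time $\exp(m^\beta)$, however small $\beta>0$ may be. For every small $\gamma>0$ we give a deterministic algorithm with guarantee $(\frac12-\gamma)\log_2m$ whose running time is $\exp(m^{O(\gamma\log(1/\gamma))})$ times a polynomial. A reduction shows that the exponent of $m$ cannot go below $2\gamma$ unless 3-SAT can be solved in time $\exp(n^{1-\Omega(1)})$. We also obtain the original guarantee from only $O(\log m)$ shortest path computations.
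\end{abstract}

\section{Introduction}

This paper is concerned with the toll setting problem \textsc{MaxToll}. The owner of $m$ arcs of a network chooses tolls, a user then travels on a cheapest path between two given vertices, and the owner collects the tolls on that path. We have two goals: to go below the known approximation factor for this problem, and to determine how much time this takes. All logarithms are to base 2.

The model is a bilevel program due to Labb\'e, Marcotte and Savard~\cite{LMS}. Roch, Savard and Marcotte~\cite{RSM} proved it strongly NP-hard and gave a polynomial algorithm with guarantee $\frac12\log m+1$. The single-price algorithm, analyzed by Briest, Hoefer and Krysta~\cite{BHK} and by Balcan, Blum and Mansour~\cite{BBM}, applies to many more pricing games but has a larger constant. Joret~\cite{Joret} proved APX-hardness, and hardness within $2-\varepsilon$ was obtained by Briest and Khanna~\cite{BK} and by Chalermsook, Laekhanukit and Nanongkai~\cite{CLN}. The algorithm of~\cite{RSM} compares its revenue with a simple upper bound, and the same paper shows that this comparison can give nothing better. It closes by asking whether the guarantee can be improved. For set cover, a subexponential amount of time lowers the constant in front of the logarithm (see Cygan, Kowalik and Wykurz~\cite{CKW}). We know of no earlier result of this kind for \textsc{MaxToll}.

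We prove that, for every integer $g$ between $(\log m)^{3/4}$ and $\frac1{12}\log m$, the factor
\[
\tfrac12\log m-g\qquad\text{is achievable in time}\qquad
\exp\Big(\Big(\frac{\log m}{g}\Big)^{O(g)}\Big)
\]
times a polynomial in the input size. No assumption is made on the network or on the costs. Thus an unbounded additive gain is possible in time $\exp(m^{o(1)})$, and time $\exp(m^\beta)$ lowers the constant $\frac12$ by $\Omega(\beta/\log(2/\beta))$. A companion reduction shows that lowering it by more than $\beta/2$ in that time would solve 3-SAT in time $\exp(n^{1-\Omega(1)})$. Our algorithm is not polynomial, and a factor $\log(2/\beta)$ separates the two bounds. In the polynomial regime we keep the guarantee of~\cite{RSM} and reduce the running time, from $O(m^4+m|V|^2)$ to that of $O(\log m)$ calls to Dijkstra's algorithm.

Our starting point is the path splitting procedure of~\cite{RSM}. We randomize it so that different parts of a path evolve with some independence, at almost no loss. The resulting process either certifies the better factor, or exhibits many pairs of arcs that cannot both play their assigned roles in an optimal solution. The matrix of these pairs is hypercontractive, which we prove from a two-point inequality in the manner of Bonami~\cite{Bonami}. It therefore has few large eigenvalues, and we can afford to guess a set of arcs to discard. Searching the span of the large eigenvalues is the subspace enumeration of Kolla and Tulsiani (see~\cite{Kolla}), and bounding its dimension by a trace follows Arora, Barak and Steurer~\cite{ABS}. Repeatedly shrinking a superset of an unknown independent set goes back to Kleitman and Winston~\cite{KW}. Carlson et al.~\cite{CDKP} use both techniques in a counting problem.

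Section~\ref{sec:model} defines the problem and gives the reduction. Section~\ref{sec:alg} describes the algorithm. Section~\ref{sec:analysis} establishes its guarantee, its near-optimality and its running time.

\section{The model and its complexity}\label{sec:model}

\subsection{The model}

An instance is a directed multigraph $G=(V,A)$ with nonnegative integer fixed costs $c$, a set $A_T\subseteq A$ of $m$ \emph{toll arcs}, and vertices $s,t$ joined by a toll-free path. A solution consists of tolls $T\ge0$ on $A_T$ and an $s$--$t$ path $P$ that is shortest for the costs $c+T$. Its revenue is the sum of the tolls on $P$, and $OPT$ is the largest revenue. To \emph{close} a toll arc is to give it a prohibitive toll.

We ignore vertices that cannot be reached from $s$, and replace $c$ by the reduced costs with respect to the distances from $s$ under null tolls. This shifts all $s$--$t$ lengths equally. Costs remain nonnegative, and a shortest path under null tolls now has length 0. Let $LP$ be the length of a shortest toll-free path. Then $OPT\le LP$, and we assume $LP>0$.

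\begin{theorem}[{\cite[Corollary 2]{RSM}}]\label{thm:rsm}
A solution of revenue at least $LP/(\frac12\log m+1)$ can be found in polynomial time.
\end{theorem}

\subsection{A reduction from 3-SAT}

The following reduction will serve to measure the quality of our algorithm. As in~\cite{RSM,Joret,BK,CLN}, parallel toll arcs encode choices, and toll-free shortcuts join inconsistent choices.

\begin{theorem}\label{thm:red}
Given a 3-CNF formula with $n$ clauses and an integer $N\ge2$, one can construct in time polynomial in $n$ and $N$ an instance with $m=\Theta(nN\log^3N)$ and a number $U>0$ such that $OPT\ge(\frac12\log N-2)U$ if the formula is satisfiable, and $OPT\le(1+O(1/\log N))U$ otherwise.
\end{theorem}

\begin{proof}
Put $f(d)=d\log d$, $\theta=\lceil\log N\rceil^{-2}$ and $z_r=(1+\theta)^r-1$. Let $R=\Theta(\log^3N)$ be the least integer with $z_R>f(N)+2$.

A \emph{slot} consists of parallel branches between two junctions. Each branch is a toll arc with private endpoints, attached to the junctions by toll-free arcs. A \emph{block} is a series of slots: one for each variable, with a branch for each of its two literals, and one for each clause, with a branch for each literal of the clause. A \emph{station} is a series of entry blocks numbered $1,\dots,R$, followed by exit blocks numbered $R,\dots,1$. The \emph{backbone} is a series of stations $1,\dots,N-1$ leading from $s$ to $t$. All its fixed costs are 0.

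We add toll-free shortcuts. For $i<j$, join the head of a toll arc in exit block $r$ of station $i$ to the tail of a toll arc in entry block $r'$ of station $j$ whenever their literals are opposite, at cost $f(j-i)+z_r+z_{r'}$. Join $s$ to the tail of every toll arc in entry block $r$ of station $j$ at cost $f(j)+z_r$. Join the head of every toll arc in exit block $r$ of station $j$ to $t$ at cost $f(N-j)+z_r$. Join $s$ to $t$ at cost $f(N)$. Round each shortcut cost upward, by at most $2\theta$, to a multiple of $\theta$. We prove the bounds with $U=2N$; division by $\theta$ then makes the costs integral.

Suppose the formula is satisfiable. In each slot keep one true literal and close the others. No shortcut between two stations is then usable. Charge a total of $\log\min\{j,N-j\}$ in station $j$. Stations $1,\dots,j$ charge at most $f(j)$, stations $j,\dots,N-1$ at most $f(N-j)$, and all stations at most $f(N)$. So the open backbone path is shortest. Since $N!\ge(N/e)^N$, its revenue is at least
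\[
\sum_{j=1}^{N-1}\log\frac{j(N-j)}N\ \ge\ N(\log N-4).
\]

Suppose the formula is unsatisfiable. Then any two complete traversals of blocks contain a pair of opposite literals, one in each: the assignment chosen by the second falsifies a clause, and hence the literal that the first chose in that clause. Let $P$ be the path of a solution. Its length is at most $f(N)+2\theta$, so it uses no shortcut attached to a block numbered $R$. Regard $s$ and $t$ as stations $0$ and $N$, and let $i<j<k$ be consecutive stations visited by $P$. Say that $P$ leaves $i$ from exit block $r$ and enters $k$ in entry block $r'$, with the value 0 if it follows the backbone or the station is $s$ or $t$. Then $P$ traverses all of exit block $r+1$ of $i$ (if $i>0$) and all of entry block $r'+1$ of $k$ (if $k<N$). Some shortcut from the former block, or $s$, to the latter block, or $t$, therefore has both ends on $P$. It bypasses station $j$, so the tolls paid in $j$ are at most
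\[
f(k-i)-f(j-i)-f(k-j)+(z_{r+1}-z_r)+(z_{r'+1}-z_{r'})+2\theta
\le(k-i)+\theta(4+z_r+z_{r'}).
\]
Here we used that the binary entropy is at most 1. Summed over $j$, the terms $k-i$ give at most $2N$, and the terms $z_r+z_{r'}$ at most the length of $P$. The revenue is thus at most $2N+\theta(4N+f(N)+2)=2N(1+O(1/\log N))$.
\end{proof}

\section{Approximation algorithm}\label{sec:alg}

Write $L=\log m$ and fix an integer $g$ with $L^{3/4}\le g\le L/12$. We assume that $m$ exceeds a large absolute constant. Smaller instances are solved exactly by applying Lemma~\ref{lem:cover} below to all valid routes.

\subsection{Preliminaries: routes, labels and conflicts}

For $e\in A_T\cup\{s\}$ and $e'\in A_T\cup\{t\}$, let $u(e,e')$ be $c(e')$ plus the toll-free distance from the head of $e$ to the tail of $e'$. Here $s$ and $t$ are their own head and tail, and $c(t)=0$. A \emph{route} is a sequence $S=(e_0=s,e_1,\dots,e_k,e_{k+1}=t)$, with $e_1,\dots,e_k\in A_T$, whose length $\len(S)=\sum_iu(e_i,e_{i+1})$ is finite. Its consecutive pairs are its \emph{hops}. The \emph{slack} of an interval $(i,j)$ is
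\[
\sigma(i,j)=u(e_i,e_j)-\sum_{l=i}^{j-1}u(e_l,e_{l+1}).
\]
To \emph{cut} $(i,j)$ is to delete $e_{i+1},\dots,e_{j-1}$, which adds $\sigma(i,j)$ to the length.

\begin{definition}
A route is {\bf valid} if $\sigma(i,j)>0$ whenever $j\ge i+2$. To {\bf tighten} a route is to cut intervals violating this condition, by a fixed rule, until none is left.
\end{definition}

Tightening does not increase the length. A valid route describes a simple path, since a repeated vertex would give an interval of nonpositive slack. The next lemma restates Theorems~4 and~5 of~\cite{RSM}. We include a short proof.

\begin{lemma}\label{lem:cover}
For a valid route $S$ one can compute in polynomial time a solution, of revenue $\rev(S)$, and intervals $(i_1,j_1),\dots,(i_q,j_q)$ such that
\[
i_1=0,\quad j_q=k+1,\quad i_h<i_{h+1}<j_h\le i_{h+2},\quad \sum_h\sigma(i_h,j_h)=\rev(S),
\]
each inequality holding whenever its terms are defined.
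\end{lemma}

\begin{proof}
For $k=0$ close all toll arcs and take the interval $(0,1)$. Otherwise close the toll arcs outside $S$, and maximize $\sum_lT(e_l)$ subject to $T\ge0$ and $\sum_{i<l<j}T(e_l)\le\sigma(i,j)$ for all $i<j$. The constraints say that no forward hop improves on the arrival times along $S$. Backward hops cannot do so either, so $S$ is a shortest path. The constraint matrix is an interval matrix, hence totally unimodular. By duality, the optimum is the least total slack of a family of open intervals covering $\{1,\dots,k\}$. An inclusion-minimal optimal family, listed from left to right, satisfies the inequalities.
\end{proof}

Since $j_h\le i_{h+2}$, any set of pairwise nonconsecutive intervals can be cut simultaneously.

A \emph{label} is a rough guess of the time at which the follower reaches an arc. Put $\Lambda=2^{6g}$, $\omega=LP/\Lambda$ and $\Omega=A_T\times\{0,\dots,\Lambda\}$. The origin has label 0. The destination has a label $\lambda^*\in\{0,\dots,\Lambda\}$, for which we try all values.

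\begin{definition}
An ordered pair $(e,\lambda),(e',\lambda')$ is a {\bf conflict} if $u(e,e')<(\lambda'-\lambda-2)\omega$.
\end{definition}

The pair $s,t$ is never a conflict. Fix an optimal solution, with tolls $T^*$ and route $P^*$. For $e$ on $P^*$, let $a(e)$ be the amount paid by the follower up to and including the fixed cost of $e$, but excluding its toll. Thus $a(t)=\len(P^*)+OPT\le LP$. Give $e$ the label $\lfloor a(e)/\omega\rfloor$. These labels are nondecreasing, and we call $\lfloor a(t)/\omega\rfloor$ the \emph{correct} value of $\lambda^*$. Let $I^*\subseteq\Omega$ consist of the labelled toll arcs of $P^*$ whose toll is at most $\omega$.

\begin{lemma}\label{lem:opt}
At most $\Lambda$ toll arcs of $P^*$ lie outside $I^*$. If $\lambda^*$ is correct, $I^*\cup\{s,t\}$ contains no conflict.
\end{lemma}

\begin{proof}
The first claim follows from $OPT\le\Lambda\omega$. If $e$ precedes $e'$ on $P^*$, then $a(e')\le a(e)+T^*(e)+u(e,e')$, because the optimal path is shortest. When $T^*(e)\le\omega$ this gives $u(e,e')\ge(\lambda'-\lambda-2)\omega$. If $e$ does not precede $e'$, then $\lambda'\le\lambda$ and there is nothing to prove.
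\end{proof}

\subsection{High-level description of the algorithm}

The algorithm maintains a set $C\subseteq\Omega$ of candidates that should contain nearly all of $I^*$. The initial set $C_0$ consists of the $x\in\Omega$ for which neither $s,x$ nor $x,t$ is a conflict.

\begin{definition}
A labelled route is {\bf admissible} for $C$ if its labels are nondecreasing from $0$ to $\lambda^*$, it has at most $m$ toll arcs, and at most $2^{-5g}m$ of its labelled toll arcs lie outside $C$, all counted with multiplicity.
\end{definition}

A shortest admissible route is found in polynomial time by dynamic programming over the last labelled arc and the two counts. We may assume that no element of $\Omega$ occurs twice on it, since we can skip from the first occurrence to the second.

Subroutine \textsc{Thin} deletes almost all arcs of this route at random. A matrix $Q$ records how often each conflict survives. If $Q$ has small total weight, in which case we call it \emph{light}, the revenues seen so far are good enough. Otherwise subroutine \textsc{Prune} lists large sets of candidates, one of which is almost disjoint from $I^*$.

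\algbox{
\textbf{Algorithm} \textsc{Sieve}

\textbf{Input:} a set $C\subseteq C_0$
\begin{itemize}
\item Find a shortest route $P$ admissible for $C$. If there is none, return.
\item Enumerate all outcomes of \textsc{Thin}$(P)$. Record the solution of Lemma~\ref{lem:cover} for every valid route encountered, and compute $Q$.
\item If $Q$ is light, return. Otherwise call \textsc{Sieve}$(C\setminus Z)$ for every $Z$ in \textsc{Prune}$(Q)$.
\end{itemize}}

The complete algorithm records the solution of Theorem~\ref{thm:rsm} and runs \textsc{Sieve}$(C_0)$ for each $\lambda^*$. It outputs the best recorded solution, whose revenue we denote by $APP$. It is deterministic, because all random choices are enumerated.

\subsection{Thinning a route}

Identify the entries of $P$ with their \emph{positions} $0,\dots,k+1$. All subroutes and intervals are written in these positions. If $k=0$, \textsc{Thin} does nothing and $Q=0$. Otherwise divide $\{1,\dots,k\}$ into $K\le2^{5g}$ nonempty consecutive \emph{regions}, numbered from left to right, each of size at most $2^{1-5g}m$. Put
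\[
H=\lfloor\tfrac43(L-3g)\rfloor,\qquad w=\lceil L^2\rceil,\qquad\tau=\lceil L^{3/4}\rceil,\qquad\Delta=\lceil L^{2/5}\rceil.
\]
The process makes $H$ steps and produces valid routes $S_0,\dots,S_H$. A region is \emph{alive} if it contains a position of the current route. A step uses the following notions.

\medskip\noindent\textbf{Runs.} Take the intervals of Lemma~\ref{lem:cover} for the current route and put $i_{q+1}=k+1$. \emph{Run} $h$ is the range $[i_h,i_{h+1}]$, and its \emph{sign} is $(-1)^h$. It \emph{owns} the positions $x\in\{1,\dots,k\}$ with $i_h<x\le i_{h+1}$. To cut run $h$ means to cut $(i_h,j_h)$, which removes every position it owns. The positions $i_2,\dots,i_q$ are \emph{breakpoints}. Run $h\ge2$ is \emph{pivotal} if $i_h$ is the first breakpoint in its region. A region meets at most two pivotal runs: one that starts in it, and the one that owns its first position.

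\medskip\noindent\textbf{The tree.} Represent each region by an edge with a positive and a negative end. For each $X<K$, take the sign of the run that owns the first position of region $X+1$, and glue together the ends of $X$ and $X+1$ that have this sign. The result is a tree whose adjacent vertices have opposite signs. The regions incident with any one vertex are consecutive. All regions that meet run $h$ share their end of sign $(-1)^h$, which we call $v(h)$. In particular, $v(h)$ and $v(h+1)$ are the two ends of the region containing $i_{h+1}$.

\medskip\noindent\textbf{Tests and freezing.} A step gives each region $X$ a value $\xi_X\in\{-1,0,1\}$, and \emph{tests} $X$ if $\xi_X\ne0$. Steps are of two kinds, \emph{switch} and \emph{lazy}, and a lazy step tosses a \emph{coin} with values 0 and 1. Group the steps into \emph{phases} of $\tau$ steps, the last possibly shorter. The \emph{deficit} of $X$ is the number of lazy steps with coin 1 minus the number of lazy steps that tested $X$, both counted since the start of the current phase. A region is \emph{frozen} if it is alive and has deficit $\Delta$. A vertex of the tree is \emph{free} if no frozen region is incident with it.

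\algbox{
\textbf{Algorithm} \textsc{Thin}

\textbf{Input:} a route $P$\qquad\textbf{Output:} routes $S_0,\dots,S_H$

\medskip
Tighten $P$ to get $S_0$. Obtain $S_n$ from $S_{n-1}$ by making one of the following steps, each with probability $\frac12$, and then tightening. All choices are independent.
\begin{itemize}
\item (Switch) Drop each pivotal run with probability $1/w$. Give each maximal stretch of consecutive undropped runs a uniform sign, and cut the runs of the stretch that have this sign. If $X$ meets a dropped run, set $\xi_X=0$. Otherwise let $\xi_X$ be the sign of the stretch that $X$ meets.
\item (Lazy) Colour each free vertex uniformly with 0 or 1, and all other vertices with 1. Toss a fair coin, and take the forest induced by the vertices whose colour equals the coin. Give each component a uniform sign and \emph{select} its vertices of this sign. Cut run $h$ if $v(h)$ is selected. Let $\xi_X$ be the sign of the selected end of $X$, or 0 if there is none.
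\end{itemize}}

Two consecutive runs are never both cut. The following properties hold conditionally on the past, and are read off the description.
\begin{enumerate}
\item[(P1)] A run is cut with probability at most $\frac12$ in a switch step and exactly $\frac14$ in a lazy step. So a step increases the expected length by at most $\frac38\rev(S_{n-1})$.
\item[(P2)] $\E\xi_X=0$. If $\xi_X\ne0$, all positions of $X$ owned by runs of sign $\xi_X$ are removed.
\item[(P3)] A switch step fails to test $X$ with probability at most $2/w$.
\item[(P4)] A lazy step tests $X$ with probability $\frac12$. It tests a frozen region exactly when the coin is 1. So within a phase the deficit is a martingale with increments in $[-1,1]$, and it never exceeds $\Delta$ while the region is alive.
\end{enumerate}

\begin{definition}
Let $X<Y$ be regions. A step is {\bf mixing} for $X,Y$ if, just before it, no region of $[X,Y]$ is frozen, or at least $w$ regions strictly between $X$ and $Y$ contain a breakpoint. The pair is {\bf well mixed} if at most $201g$ of the $H$ steps are not mixing for it.
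\end{definition}

Let $\GG$ be the event that every region alive in $S_H$ has been tested at least $L-4g$ times, that $S_H$ has at most $2^{5g}$ toll arcs, and that these all belong to $C$. If positions $x<y$ lie in different regions $X,Y$ and form a conflict, set
\begin{equation}\label{eq:Q}
Q(x,y)=Q(y,x)=2^{-9g}m\,\Pr[\GG,\ x,y\in S_H,\ X,Y\text{ well mixed}].
\end{equation}
All other entries of the $m\times m$ matrix $Q$ are 0. Its nonzero rows correspond to distinct elements of $C$. We will see that its row sums are at most 1. It is \emph{light} if its entries sum to less than $\varepsilon m$, where $\varepsilon=2^{-10g}$.

\subsection{Pruning the set of candidates}

Norms and inner products on $\mathbb R^m$ are taken with respect to the uniform probability measure. Put
\[
\nu=2^{-12g},\qquad\eta=\nu\varepsilon^2/4,\qquad\kappa=\nu\eta^2/8,
\]
and let $d$ be the number of eigenvalues of $Q$ of modulus at least $\kappa/4$. Approximate diagonalization gives, in polynomial time, a rational matrix $\widetilde Q$ of rank at most $d$ with $\|Q-\widetilde Q\|_{2\to2}\le\kappa/2$. Since $1/\kappa\le m^{O(1)}$, a grid in the range of $\widetilde Q$ provides a set $\mathcal N$ of $m^{O(d)}$ vectors that has a member within distance $\kappa$ of $Q\mathbf1_I$, for every set $I$ of indices.

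\algbox{
\textbf{Algorithm} \textsc{Prune}

\textbf{Input:} the matrix $Q$\qquad\textbf{Output:} a list of subsets of $C$
\begin{itemize}
\item Let $Z_0$ be the set of rows whose sum is at least $\varepsilon/2$.
\item For $b\in\mathcal N$, let $Z_b$ be the set of nonzero rows $x$ with $b(x)\ge\eta/4$.
\item Return those of these sets that have at least $\eta m/4$ elements.
\end{itemize}}

\begin{lemma}\label{lem:prune}
Suppose that $Q$ is not light, has row sums at most 1, and vanishes on $I\times I$. Then some returned set $Z$ satisfies $|Z\cap I|\le\nu|Z|$.
\end{lemma}

\begin{proof}
The vector $y=Q\mathbf1_I$ has entries in $[0,1]$ and vanishes on $I$. By symmetry, $\sum_xy(x)$ is the total weight of the rows in $I$. If this is less than $\eta m$, then $|Z_0\cap I|\le2\eta m/\varepsilon=\nu\varepsilon m/2$. As $Q$ is not light, $|Z_0|\ge\varepsilon m/2$, and we take $Z_0$.

Otherwise $y(x)\ge\eta/2$ for at least $\eta m/2$ indices. Choose $b\in\mathcal N$ with $\|b-y\|_2\le\kappa$. At most $16\kappa^2m/\eta^2\le\nu\eta m/4$ indices have $|b(x)-y(x)|\ge\eta/4$. Hence $|Z_b|\ge\eta m/4$ and $|Z_b\cap I|\le\nu\eta m/4$.
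\end{proof}

\subsection{An example}

Suppose that there are two regions $X,Y$, and that at every step each is halved by a single breakpoint. There are three runs, and the tree is the path $v(1),v(2),v(3)$. The two descendants considered in~\cite{RSM} cut either run 2, or runs 1 and 3. With these moves alone $\xi_X=\xi_Y$ throughout. The survivors in $X$ then determine those in $Y$, and $Q$ can fall apart into many small blocks, each with a large eigenvalue. A lazy step may also cut run 1 alone or run 3 alone, which breaks this dependence.

Laziness has a cost: among many regions, a few would be tested far too seldom. Freezing prevents this. Switch steps provide the independence between regions so far apart that something between them is likely to be frozen.

\section{Analysis of the algorithm}\label{sec:analysis}

\begin{theorem}\label{thm:main}
For every integer $g$ with $L^{3/4}\le g\le L/12$, the algorithm returns a solution with
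\[
OPT\le\big(\tfrac12L-g\big)APP.
\]
Its running time is $\exp\big((L/g)^{O(g)}\big)$ times a polynomial in the input size. The implied constants are absolute.
\end{theorem}

Taking $g=\lceil\gamma L\rceil$, and solving instances with boundedly many toll arcs exactly, we obtain the following.

\begin{corollary}\label{cor:main}
For every fixed $\gamma\in(0,\frac1{13}]$, \textsc{MaxToll} can be approximated within $\max\{1,(\frac12-\gamma)\log m\}$ in time $\exp(m^{O(\gamma\log(1/\gamma))})$ times a polynomial in the input size.
\end{corollary}

\subsection{Approximation bound}

We call a probability \emph{negligible} if it is $o(1/L)$, uniformly in the instance and in $g$. For example, $2^{-g}$ is negligible. Let $N_X(n)$ be the number of tests of $X$ in the first $n$ steps.

\begin{lemma}\label{lem:survive}
The event $\GG$ fails with negligible probability, and $\Pr[\GG,\ x\in S_H]\le2^{4g}/m$ for $1\le x\le k$. The row sums of $Q$ are at most 1.
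\end{lemma}

\begin{proof}
Each step is, independently with probability $\frac34$, a switch step or a lazy step with coin 1. By Hoeffding's inequality there are at least $\frac34H-\frac g4$ such steps, except with probability $\exp(-g^2/8H)$. By (P3), the probability that some region misses its test in $g/4$ or more switch steps is at most $K(2H/w)^{g/4}\le2^{5g}(3/L)^{g/4}$. Both probabilities are negligible. Outside these events, (P4) shows that every region $X$ alive at the end has
\[
N_X(H)\ge\tfrac34H-\tfrac g2-\Delta\lceil H/\tau\rceil\ge L-\tfrac72g-O(L^{0.65})\ge L-4g.
\]
So the first requirement of $\GG$, which we denote by $\mathcal E$, fails with negligible probability.

For $x\in X$, the sequence $2^{N_X(n)}\mathbf1[x\in S_n]$ is a supermartingale by (P2). Therefore $\Pr[\mathcal E,\ x\in S_H]\le2^{4g}/m$. By Markov's inequality, the probability that $\mathcal E$ holds and more than $2^{5g}$ toll arcs survive is at most $2^{-g}$. By admissibility, so is the probability that $\mathcal E$ holds and an element outside $C$ survives. Finally, a row sum of $Q$ is at most $2^{-9g}m\cdot2^{5g}\cdot2^{4g}/m=1$.
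\end{proof}

\begin{lemma}\label{lem:mixed}
Fix a region $R$. Except with negligible probability, every pair of regions $X<R<Y$ that are alive at the end is well mixed.
\end{lemma}

\begin{proof}
For a pair $X<Y$, let $A_n$ be the number of regions of $[X,Y]$ alive in $S_n$. This sequence is nonincreasing. Call step $n$ \emph{crowded} if it is not mixing and $A_{n-1}>4w$. In a crowded step at most $w+1$ regions of $[X,Y]$ contain a breakpoint. So at least half of the alive ones are owned by a single run, and each of these dies with probability at least $\frac18$ by (P1). The conditional expectation of $A_n$ is then at most $\frac{15}{16}A_{n-1}$. Hence, if $D_n$ counts the crowded steps so far, $(16/15)^{D_n}A_n$ is a supermartingale. The probability that some pair alive at the end has $200g$ or more crowded steps is thus at most $K^3(15/16)^{200g}\le2^{-g}$.

At the start of each phase, mark $R$ and the $4w$ alive regions nearest to it on each side, or all of them if there are fewer. By (P4) and Azuma's maximal inequality, the probability that in some phase a marked region becomes frozen is at most $H(8w+1)\exp(-\Delta^2/2\tau)$, which is negligible. Suppose this does not happen, and let $X<R<Y$. If a phase starts with $A_n\le4w$, all alive regions of $[X,Y]$ are marked, so all steps of that phase are mixing. The steps that are neither mixing nor crowded therefore lie in a single phase. There are at most $\tau\le g$ of them.
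\end{proof}

\begin{lemma}\label{lem:light}
If $Q$ is light, then $\lambda^*\omega\le\len(P)+\frac12(L-3g)APP+o(LP/L)$.
\end{lemma}

\begin{proof}
Let $\lambda_0\le\dots\le\lambda_{k+1}$ be the labels of $P$. For $0\le z\le k$, let $\GG_z$ be the event that $\GG$ holds and that the hop $(x,y)$ of $S_H$ with $x\le z<y$ is not a conflict. We claim that $\GG_z$ fails with negligible probability.

On $\GG$, no hop from $s$ or to $t$ is a conflict, because $C\subseteq C_0$. This settles $z=0$. For $z\ge1$, let $R$ be the region containing $z$. By Lemma~\ref{lem:survive}, the probability that $\GG$ holds and $R$ is alive at the end is at most $2^{1-g}$. If $R$ is dead and $x,y$ are toll arcs, their regions satisfy $X<R<Y$. By Lemma~\ref{lem:mixed} we may assume that this pair is well mixed. If $(x,y)$ is then a conflict, one of the events in~\eqref{eq:Q} occurs. As $Q$ is light, these events have total probability at most $2^{9g}\varepsilon=2^{-g}$. This proves the claim.

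A hop $(x,y)$ that is not a conflict has length at least $(\lambda_y-\lambda_x-2)\omega$, and all hops have nonnegative length. On $\GG$ there are at most $2^{5g}+1$ hops. Consequently, in every outcome,
\[
\len(S_H)\ge\omega\sum_{z=0}^k(\lambda_{z+1}-\lambda_z)\mathbf1[\GG_z]-2\omega(2^{5g}+1).
\]
Since $\lambda^*\omega\le LP$ and $\omega=2^{-6g}LP$, we get $\E\len(S_H)\ge\lambda^*\omega-o(LP/L)$. On the other hand, every route encountered has revenue at most $APP$. So (P1) gives $\E\len(S_H)\le\len(P)+\frac38H\cdot APP$, and $\frac38H\le\frac12(L-3g)$.
\end{proof}

\begin{proof}[Proof of the guarantee in Theorem~\ref{thm:main}]
Take the correct $\lambda^*$. By Lemma~\ref{lem:opt}, $I^*\subseteq C_0$, and every matrix $Q$ vanishes on pairs of elements of $I^*$. Follow the branch of the recursion that always removes a set $Z$ with $|Z\cap I^*|\le\nu|Z|$, as provided by Lemma~\ref{lem:prune}. The removed sets are disjoint. So at every node of this branch, the number of labelled toll arcs of $P^*$ outside $C$ is at most
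\[
\Lambda+\nu|\Omega|\le2^{6g}+2^{1-6g}m\le2^{-5g}m,
\]
where we used $2^{12g}\le m$. Thus $P^*$ remains admissible, and the route $P$ found by the algorithm has $\len(P)\le\len(P^*)$. The branch is finite, so it ends with a light matrix. Apply Lemma~\ref{lem:light} there, and recall that $\lambda^*\omega\ge\len(P^*)+OPT-\omega$. This gives
\[
OPT\le\tfrac12(L-3g)APP+o(LP/L).
\]
By Theorem~\ref{thm:rsm}, $LP\le(\frac12L+1)APP$. The last term is therefore $o(APP)$, and the guarantee follows.
\end{proof}

\subsection{Tightness of the trade-off}

Algorithms for 3-SAT with running time $2^{o(n)}$ have recently been announced~\cite{ETH}, so we do not appeal to the Exponential Time Hypothesis. We state instead what a better trade-off would imply. We know of no algorithm for 3-SAT with running time $\exp(n^{1-\Omega(1)})$.

\begin{corollary}\label{cor:lower}
Each of the following would solve 3-SAT with $n$ clauses in time $\exp(n^{1-\Omega(1)})$:
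\begin{enumerate}
\item[(i)] the guarantee $(\frac12-\gamma)\log m$, for large $m$, in time $\exp(m^\beta)$ times a polynomial, for fixed $0<\beta<2\gamma<1$;
\item[(ii)] the guarantee $\frac12\log m-b\log\log m$, for large $m$, in polynomial time, for fixed $b>2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The two cases of Theorem~\ref{thm:red} differ by a factor of at least $\frac12\log N-O(1)$. Let $\zeta>0$ be a small constant. For (i), take $N=\lceil n^{1/(2\gamma)-1+\zeta}\rceil$. Then $m=n^{1/(2\gamma)+\zeta+o(1)}$, and the guarantee is $\frac12\log N-(\gamma\zeta-o(1))\log n$, which separates the cases. Moreover $m^\beta=n^{1-\Omega(1)}$. For (ii), take $N=2^{\lceil n^{1-\zeta}\rceil}$. The guarantee is at most $\frac12\log N+(2-b(1-\zeta))\log n+O(1)$, which again separates the cases.
\end{proof}

Unless 3-SAT has such an algorithm, the exponent of $m$ in Corollary~\ref{cor:main} is thus optimal up to a factor $O(\log(1/\gamma))$.

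\subsection{Running time analysis}

It remains to bound the number $d$ of large eigenvalues. We begin with a single step of \textsc{Thin}. Put $\delta=2^{-17}$ and $p=(1+\delta)/2$. What matters is that $p>\frac12$.

\begin{lemma}\label{lem:twopoint}
Let $X<Y$ be regions and $a,b\in[-1,1]$. Conditionally on the past,
\[
\E\big[(1+a\xi_X)^p(1+b\xi_Y)^p\big]
\]
is at most 1 if the step is mixing for $X,Y$, and at most 2 in any case.
\end{lemma}

\begin{proof}
Let $D=\big(\E(a\xi_X-b\xi_Y)^2\big)^{1/2}$. We first show that in a mixing step
\begin{equation}\label{eq:nondeg}
D^2\ge2^{-11}(a^2+b^2).
\end{equation}

Suppose that $w$ regions strictly between $X$ and $Y$ contain a breakpoint. In a switch step, one of the pivotal runs starting in them is dropped with probability at least $\frac12$. By (P3), with probability at least $\frac12-\frac4w\ge\frac14$ this happens and both regions are tested. They then lie in different stretches and receive independent uniform signs. Hence $D^2\ge\frac18(a^2+b^2)$.

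Suppose instead that no region of $[X,Y]$ is frozen. We look for an end $z$ of $X$ or $Y$ all of whose regions lie in $[X,Y]$; such a vertex is free. Let $v$ be the end shared by $X$ and $X+1$. If the other end of $X$ is not shared with $X-1$, take that end. Otherwise the regions at $v$ begin with $X$, and if they stop at or before $Y$, take $v$. In the remaining case $v$ is incident with $Y-1$, $Y$ and $Y+1$, and we take the other end of $Y$.

In a lazy step, with probability at least $\frac1{16}$, $z$ has colour 0 and all other ends of $X$ and $Y$ have colour 1. Condition on such a colouring. If $z$ belongs to only one of the two regions, then with probability $\frac14$ the coin is 0 and $z$ is selected, so that this region is tested and the other is not. If $z$ belongs to both, it separates their other ends in the tree. Then with probability $\frac18$ the coin is 1, $X$ is tested and $Y$ is not. So, after exchanging the names of the regions if necessary, $\Pr[\xi_X\ne0,\ \xi_Y=0]\ge2^{-8}$. This gives $|a|\le16D$. Since $\Pr[\xi_Y\ne0]\ge\frac14$, the triangle inequality gives $D\ge|b|/2-|a|$, whence $|b|\le34D$. This proves~\eqref{eq:nondeg}.

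Now let $W_1=\sqrt{1+a\xi_X}$, $W_2=\sqrt{1+b\xi_Y}$ and $W=W_1W_2$. We must bound $\E W^{1+\delta}$. By (P2), $\E W_1^2=\E W_2^2=1$, so $\E W\le1$. As $W\le2$, we have $\E W^{1+\delta}\le2$. In a mixing step, $W_1+W_2\le2\sqrt2$ and~\eqref{eq:nondeg} give
\[
\E W=1-\tfrac12\E(W_1-W_2)^2\le1-\tfrac1{16}D^2\le1-2^{-15}(a^2+b^2).
\]
Also $|W-1|\le\sqrt2|a|+|b|$, so that $(W-1)^2\le3(a^2+b^2)$. By Bernoulli's inequality,
\[
W^{1+\delta}\le W\big(1+\delta(W-1)\big)=1+(1+\delta)(W-1)+\delta(W-1)^2.
\]
Taking expectations and using $3\delta\le2^{-15}$, we obtain $\E W^{1+\delta}\le1$.
\end{proof}

\begin{lemma}\label{lem:hyper}
$\|Q\|_{1/p\to1/(1-p)}\le2^{220g}$.
\end{lemma}

\begin{proof}
By duality, and since $Q\ge0$, it suffices to show $\langle f,Qh\rangle\le2^{220g}$ for $f,h\ge0$ with $\|f\|_{1/p}=\|h\|_{1/p}=1$. Put $\varphi=f^{1/p}$ and $\psi=h^{1/p}$. Each has total sum $m$. We write $\varphi(J)$ for the sum of $\varphi$ over a set $J$. For distinct regions $X,Y$, let
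\[
\Phi_n=2^{N_X(n)}\varphi(X\cap S_n)/m,\qquad\Psi_n=2^{N_Y(n)}\psi(Y\cap S_n)/m.
\]
Let $\varphi_+$ and $\varphi_-$ be the parts of $\varphi(X\cap S_{n-1})$ owned by positive and by negative runs. By (P2), $\Phi_n\le(1+a\xi_X)\Phi_{n-1}$, where $a=(\varphi_--\varphi_+)/(\varphi_-+\varphi_+)$, or $a=0$ if both parts vanish. The same holds for $\Psi_n$, with some $b\in[-1,1]$. The past determines $a$, $b$, and whether the step is mixing. Let $B_n$ count the steps so far that were not mixing for this pair. By Lemma~\ref{lem:twopoint}, $2^{-B_n}(\Phi_n\Psi_n)^p$ is a supermartingale. Its initial value is at most 1.

On $\GG$ we have $f(X\cap S_H)\le2^{5g}\varphi(X\cap S_H)^p\le2^{9g}\Phi_H^p$, and likewise for $h$. If the pair is well mixed, then $B_H\le201g$. Therefore
\[
\E\big[f(X\cap S_H)\,h(Y\cap S_H)\,\mathbf1[\GG,\ X,Y\text{ well mixed}]\big]\le2^{219g}.
\]
By~\eqref{eq:Q}, $\langle f,Qh\rangle$ is at most $2^{-9g}$ times the sum of these expectations over the at most $2^{10g}$ ordered pairs of regions.
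\end{proof}

\begin{lemma}\label{lem:rank}
$d\le(L/g)^{O(g)}$.
\end{lemma}

\begin{proof}
Let $F=2^{220g}$ and $\rho=p/(1-p)>1$. By Lemma~\ref{lem:survive} and symmetry, $\|Q\|_{1\to1}\le1$. Riesz--Thorin interpolation between this bound and Lemma~\ref{lem:hyper} gives
\[
\|Q\|_{1/(1-r)\to1/(1-\rho r)}\le F\qquad(0\le r\le1-p).
\]
Let $j=\lceil\log(L/g)/\log\rho\rceil$ and $r_0=\frac12\rho^{-j}$. Apply this bound with $r=r_0,\rho r_0,\dots,\rho^{j-1}r_0$. This is allowed, because the last value is $1/(2\rho)\le1-p$. For every index $x$ we get
\[
\|Q^j(m\mathbf1_x)\|_2\le F^j\|m\mathbf1_x\|_{1/(1-r_0)}=F^jm^{r_0}\le F^j2^{g/2}.
\]
The trace of $Q^{2j}$ is the average over $x$ of $\|Q^j(m\mathbf1_x)\|_2^2$. Hence $d(\kappa/4)^{2j}\le F^{2j}2^g$. Since $F/\kappa=2^{O(g)}$ and $j=O(\log(L/g))$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the running time in Theorem~\ref{thm:main}]
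Each recursive call removes at least $\eta m/4$ of the at most $(\Lambda+1)m$ candidates, so the depth is $2^{O(g)}$. Each node has $m^{O(d)}$ children. A step of \textsc{Thin} has $2^{O(K)}$ outcomes, so a node enumerates $2^{O(KH)}$ outcomes, each in polynomial time. There are $\Lambda+1\le m$ values of $\lambda^*$. Up to a polynomial factor, the total is $\exp(2^{O(g)}(d+1)L)$. Now use $L\le2^g$ and Lemma~\ref{lem:rank}.
\end{proof}

We end with the polynomial regime. By Corollary~\ref{cor:lower}(ii) there is little to gain there in the guarantee, but the running time can be made nearly linear. The splitting step of~\cite{RSM} can be carried out by the two-path computation of Suurballe~\cite{Suurballe}, and only one descendant needs to be explored.

\begin{theorem}\label{thm:fast}
For $m\ge2$, a solution of revenue at least $LP/(\frac12\log m+1)$ can be found in $O((|A|+|V|\log|V|)\log m)$ operations.
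\end{theorem}

\begin{proof}
Start with all toll arcs open. In each round, compute a shortest path $P$ under null tolls, say with $k$ toll arcs, and close all other toll arcs. Let $G'$ consist of the toll-free arcs and of the arcs of $P$ reversed, with negated costs. The distances just computed give nonnegative reduced costs in $G'$. So Dijkstra's algorithm finds the distances $\pi$ from $s$ in $G'$. They are finite on $P$, because $t$ can be reached.

Every arc $e=(x,y)$ of $P$ has $\pi(y)-\pi(x)-c(e)\ge0$, with equality if $e$ is toll-free. Use these differences as tolls. Then $\pi$ is a feasible potential that is tight on $P$, and we record a solution of revenue $r=\pi(t)-c(P)$.

Augmenting $P$ along a shortest $s$--$t$ path of $G'$ gives an integral flow of value 2 and cost $2c(P)+r$, with at most one unit on each toll arc. This flow contains paths $P_1,P_2$ with $k_1\le k_2$ toll arcs, where $k_1+k_2\le k$. The excesses $c(P_i)-c(P)$ are nonnegative and sum to at most $r$. If $k_1=0$, then $LP\le c(P)+r$ and we stop. Otherwise some $i$ satisfies
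\[
k_i\le\tfrac34k\qquad\text{and}\qquad c(P_i)-c(P)\le\tfrac r2\log(k/k_i).
\]
Indeed, if $k_1\le k/4$ we can take $i=1$. If not, both paths meet the first condition, and one meets the second because $\log(k/k_1)+\log(k/k_2)\ge2$. Start the next round with only the toll arcs of $P_i$ open.

There are $O(\log m)$ rounds. The first path has length 0, so summing the inequalities shows that $LP$ is at most $\frac12\log m+1$ times the best recorded revenue.
\end{proof}

\section{Concluding remarks}

The natural sharp statement would be that the factor $(\frac12-\gamma)\log m$ is achievable in time $\exp(m^{2\gamma+o(1)})$, matching Corollary~\ref{cor:lower}. We have not proved this. Our constants are very large and were not optimized. The factor $\log(1/\gamma)$ is a more serious obstacle. The noise operator on the cube $\{0,1\}^L$ is hypercontractive and has $(L/g)^{\Theta(g)}$ eigenvalues above $2^{-g}$, so Lemma~\ref{lem:rank} cannot be improved from hypercontractivity alone.

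The condition $g\ge L^{3/4}$ comes from the fluctuations in the number of tests. It remains open whether a polynomial algorithm can improve on $\frac12\log m$ by an unbounded additive term. Corollary~\ref{cor:lower} leaves room for a gain of order $\log\log m$.

\end{document}
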